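# A short proof of Ulrich's theorem on the interpretability orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ulrich proved that if $T_1$ is not supersimple, then $T_0\trianglelefteq^*_1T_1$ if and only if $T_0\trianglelefteq^*_{\aleph_1}T_1$. We prove this in half a page, by labelling a tree of definable sets with the formulas of the ambient model. Separately, we give short proofs of his pseudosaturation criterion for the interpretability orders and of their classification on stable theories. We also confirm his conjecture that $\trianglelefteq^\times_\kappa$ equals $\trianglelefteq^*_\kappa$.

## 1. Introduction

Theories are complete and countable, $\lambda$ is an infinite cardinal, and $\kappa$ is an infinite cardinal or $1$. Every structure counts as $1$-saturated.

Following Shelah [S2] and Ulrich [U], write $T_0\trianglelefteq^*_{\lambda\kappa}T_1$ if there are a theory $T_*$ and interpretations $I_0,I_1$ of $T_0,T_1$ in $T_*$ such that, for every $\kappa$-saturated $N\models T_*$,
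$$I_1(N)\text{ is }\lambda^+\text{-saturated}\implies I_0(N)\text{ is }\lambda^+\text{-saturated}.$$
Write $T_0\trianglelefteq^*_\kappa T_1$ if this holds for all $\lambda$. The main theorem is the following.

**Theorem 1** (Ulrich [U, Theorem 1.8]). *Suppose $T_1$ is not supersimple. For every $T_0$ and $\lambda$, we have $T_0\trianglelefteq^*_{\lambda1}T_1$ if and only if $T_0\trianglelefteq^*_{\lambda\aleph_1}T_1$. Hence $T_0\trianglelefteq^*_1T_1$ if and only if $T_0\trianglelefteq^*_{\aleph_1}T_1$.*

Ulrich uses it to show that simplicity is a dividing line in $\trianglelefteq^*_{\aleph_1}$, and that consistently $SOP_2$ characterizes maximality in that order.

**Previous work.** The only earlier proof I know is Ulrich's. Even the shortest route through his paper has four stages:

- translate the problem into nonstandard models of $ZFC^-$;
- use an auxiliary theory $ZFC^-_*$ to make countable sets pseudofinite [U, §6];
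- fill countable cuts in the nonstandard integers [U, Theorem 7.1];
- pass from cuts to types by a local saturation theorem from the theory of cofinality spectra [MS1], [U, §5].

Kaplan, Ramsey and Shelah [KRS, Lemma 3.2] prove a related coding lemma for strictly stable theories, using an expansion by arithmetic and a truth predicate.

**What is new.** The idea that a point can code a branch of a dividing tree occurs in both [U] and [KRS]. Our simplification is to put the tree in a model that is already $\aleph_1$-saturated, and to label it with formulas over that same model. One function then turns codes of types into realizations, and none of the four stages is needed. **Section 2 contains the whole proof.**

Sections 3–5 are not needed for Theorem 1. They reprove the other two principal results of [U] on these orders, without cofinality spectra or Boolean-valued models. They also prove the new equality $\trianglelefteq^\times_\kappa=\trianglelefteq^*_\kappa$. No result proved in [U] is assumed anywhere.

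## 2. Proof of the main theorem

An *$S$-tree* in a structure $P$ is a family $(X_s:s\in S^{<\omega})$ of nonempty definable sets such that $X_t\subseteq X_s$ when $t$ extends $s$, and $X_s\cap X_t=\emptyset$ when $s,t$ are incomparable. It is *uniform* if $X_s=\varphi_{|s|}(P,a_s)$ for some formulas $\varphi_n$ and parameters $a_s$.

A theory that is not $\omega$-stable has a model with a $2$-tree. The corresponding standard fact for supersimplicity is the following.

**Fact** ([C, Lemmas 2.1 and 3.1]; see also [CR]). *A theory that is not supersimple has a model with a uniform $\omega$-tree.*

It is usually stated with consistent branches and pairwise inconsistent siblings. Conjoining each formula with its predecessors gives our form. The remark below shows how to avoid even this fact.

**Theorem 2.** *Let $I$ interpret a non-supersimple theory $T$ in a theory $T_*$ with language $L_*$. There is a complete countable theory $T'\supseteq T_*$ such that, for every $N\models T'$, if $I(N)$ is $\aleph_1$-saturated then so is $N{\restriction}L_*$.*

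*Proof.* Let $|S|=2^{\aleph_0}$. By the Fact and compactness, there is $M\models T_*$ of size $2^{\aleph_0}$ with a uniform $S$-tree $X_s=\varphi_{|s|}(I(M),a_s)$ in $I(M)$. Passing to an elementary extension of the same size, assume that $M$ is $\aleph_1$-saturated.

Identify $S$ with the set of pairs consisting of an $L_*$-formula $\psi(x,z)$ and a tuple $c\in M^{|z|}$, written $\psi(x,c)$. A node $s$ is now a finite list of formulas in $x$ over $M$.

For each $b$, the nodes $s$ such that $b\in X_s$ and $s$ has a solution in $M$ form a chain. Their union is countable and finitely satisfiable, so we may choose $g(b)\in M$ realizing it. For each finite list $\bar\psi=(\psi_i(x,z_i))_{i<n}$ of $L_*$-formulas, put
$$f_{\bar\psi}(c_0,\dots,c_{n-1})=a_s,\qquad\text{where }s=(\psi_i(x,c_i))_{i<n}.$$
Let $T'$ be the theory of $M$ expanded by $g$ and by the coordinates of the countably many functions $f_{\bar\psi}$.

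Now let $N\models T'$. For a list $s=(\psi_i(x,c_i))_{i<n}$ of $L_*$-formulas over $N$, put $X_s=\varphi_n(I(N),f_{\bar\psi}(\bar c))$. For each fixed $\bar\psi$, the following statements are first-order and true in $M$, hence true in $N$:

1. $\emptyset\ne X_s\subseteq X_{s\restriction m}$ for all $m\le n$.
2. If $b\in X_s$ and $s$ has a solution, then $g(b)$ is a solution of $s$.

Suppose $I(N)$ is $\aleph_1$-saturated. Let $p=(\psi_i(x,c_i))_{i<\omega}$ enumerate an $L_*$-type over a countable subset of $N$. By (1), the sets $X_{p\restriction n}$ form a decreasing sequence of nonempty sets definable in $I(N)$, so they have a common point $b$. By (2), $g(b)$ realizes $p$. ∎

*Proof of Theorem 1.* The forward implication is immediate. Conversely, let $T_*,I_0,I_1$ witness $T_0\trianglelefteq^*_{\lambda\aleph_1}T_1$, and apply Theorem 2 to $I_1$. If $N\models T'$ and $I_1(N)$ is $\lambda^+$-saturated, then $N{\restriction}L_*$ is $\aleph_1$-saturated, so $I_0(N)$ is $\lambda^+$-saturated. Thus $T',I_0,I_1$ witness $T_0\trianglelefteq^*_{\lambda1}T_1$. ∎

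**Remark (avoiding the Fact).** Conjugating an infinite dividing chain directly gives a uniform tree with disjointness weakened to: each $b$ lies in at most $k_n<\omega$ sets of level $n$. This is enough.

Take $M$ as above, containing such a tree with $S=M$ and also a $2$-tree $(Y_t)$ in $I(M)$. Name the parameters of the $Y_t$. For each level, add the function $s\mapsto a_s$ and finitely many functions of $b$ listing the entries of the nodes $s$ with $b\in X_s$. Enumerate the formulas of this language as $\theta_m(x,y)$. As before, add a function $g(b,d)$ which solves $\{\theta_m(x,b):t(m)=1\}$ whenever $d\in Y_t$ and this set has a solution.

Let $N$ model the resulting theory, with $I(N)$ $\aleph_1$-saturated. The entries of any $c\in N^\omega$ are definable from a point $b\in\bigcap_nX_{c\restriction n}$. So any $L_*$-type over them is equivalent to $\{\theta_m(x,b):\eta(m)=1\}$ for some $\eta\in2^\omega$. It is realized by $g(b,d)$ for any $d\in\bigcap_nY_{\eta\restriction n}$.

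## 3. Pseudosaturation: definitions and statements

From now on theories have infinite models, languages are coded in $\omega$, and variables may be finite tuples. We write fcp for the finite cover property and nfcp for its negation. The setting is Ulrich's.

Let $V$ be a countable transitive model of $ZFC^-$ containing the theories under discussion. Let $W\succ V$ have nonstandard integers. For a structure $M\in V$, let $M^W$ be $M$ as evaluated in $W$, restricted to the standard language.

A subset of $W$ is *internal* if it is the set of members of an element of $W$. It is *hyperfinite* if that element is finite in $W$, and *pseudofinite* if it is contained in a hyperfinite set.

Say that $W$ *$\lambda^+$-pseudosaturates* $T$ if, for $M\models T$ in $V$, the model $M^W$ realizes all types over pseudofinite sets of size at most $\lambda$. This is independent of $M$, by the following argument from [U]. Let $M'\equiv M$ be in $V$, let $X\subseteq M^W$ be hyperfinite, and let $\Delta$ be a hyperfinite set of formulas containing the standard ones. By transfer from the finite case, there is an internal map $X\to M'^W$ under which an internal set of $\Delta$-formulas in $x$ over $X$ has a solution exactly when its image does. A type $q$ over a subset of $X$ therefore has a consistent image. If $b$ realizes that image, the formulas whose images $b$ satisfies form a solvable internal set containing $q$.

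Call $W$ *enumerated* (Ulrich writes $W\models ZFC^-_{\rm pre}$) if there are a bounded $J\subseteq\omega^W$ and a bijection $F:J\to W$ such that:

- $F{\restriction}(J\cap[0,i])$ is internal for each $i\in J$;
- every internal set contains, or is disjoint from, a nonempty final segment of $J$.

Every countable $W$ is enumerated. Indeed, diagonalize to get an infinite $J\subseteq\omega$ satisfying the second condition, and take any $F$. For each $V$, fix a Skolemization $W_0$ of such a countable $(W,J,F)$. The conditions are first-order, so all elementary extensions of $W_0$ are enumerated.

An enumerated $W$ *$\lambda^+$-saturates* $T$ if $M^W$ is $\lambda^+$-saturated for $M\models T$ in $V$. Corollary 7 shows that this too is independent of $M$.

**Theorem 3.** *The following are equivalent.*

- **(A)** $T_0\trianglelefteq^*_\kappa T_1$.
- **(B)** *For every $\lambda$ there is $V$ such that each $\kappa$-saturated enumerated $W\succ V$ that $\lambda^+$-pseudosaturates $T_1$ also $\lambda^+$-pseudosaturates $T_0$.*
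- **(C)** *Statement (B) with "saturates" in place of "pseudosaturates".*
- **(D)** *Statement (B) without the word "enumerated". This is the definition of $T_0\trianglelefteq^\times_\kappa T_1$.*

**Theorem 4.** *If $T_1$ is stable, then (A)–(D) are equivalent to:*

- **(E)** *$T_0$ is stable, and has each of the following properties that $T_1$ has: nfcp; superstability, if $\kappa\le\aleph_0$; $\omega$-stability, if $\kappa=1$.*

*If $T_1$ is unstable, then (A)–(D) hold whenever $T_0$ is superstable, or $T_0$ is stable and $\kappa\ge\aleph_1$.*

The equivalence of (A)–(C) is [U, Theorem 1.7]. The implication (A)⇒(D), conjectured in [U, §3] and [U2, §1], is new.

Theorem 4 is the classification of the interpretability orders in [U, Theorems 9.1–9.3], which extends work of Malliaris and Shelah (see [MS2]). Those statements also include Shelah's classification of Keisler's order on stable theories, which I do not reprove.

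## 4. Two lemmas

Fix $\lambda$, and write "pseudosaturates" for "$\lambda^+$-pseudosaturates". An $\omega$-sequence is *coded* if it is an initial segment of an internal sequence. Call $W$:

- *rich* if every binary $\omega$-sequence is coded;
- *full* if every $\omega$-sequence with pseudofinite range is coded;
- *wide* if every nonstandard integer has more than $\lambda$ predecessors.

In a rich $W$, every $\omega$-sequence of standard formulas or terms is coded, by coding its graph. An $\aleph_0$-saturated $W$ is rich, and an $\aleph_1$-saturated $W$ is full.

The statements of this section are essentially in [U], and the stable case goes back to [S1, Chapter VI] and [BGS]. The main change is the pigeonhole proof of (e). It replaces Ulrich's use of the $IP/SOP_2$ dichotomy and the theorem $\mathfrak p_W=\mathfrak t_W$.

**Lemma 5.** *Suppose $W$ pseudosaturates $T$.*

- (a) *If $T$ is not $\omega$-stable, $W$ is rich.*
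- (b) *If $T$ is not supersimple, $W$ is full.*
- (c) *If $T$ has fcp, $W$ is wide.*
- (d) *If $T$ is unstable, any set of at most $\lambda$ nonstandard integers has a nonstandard lower bound. In particular, $W$ is wide.*
- (e) *If $T$ is unstable and $W$ is enumerated, every subset of $W$ of size at most $\lambda$ is pseudofinite.*

*Proof.* The countable models and configurations used below exist in $V$ by $\Sigma^1_1$-absoluteness.

(a), (b). Take a $2$-tree, respectively a uniform $\omega$-tree. Let $H=2$, respectively any $H\in\omega^W$. Let $\eta:\omega\to H$, and let $K$ be nonstandard. The sets $X_{\eta\restriction n}$ are defined by standard formulas, over the hyperfinite set of parameters of nodes in $H^{\le K}$. So they have a common point $b$. The longest $s\in H^{\le K}$ with $b\in X_s$ codes $\eta$. This suffices for (b), because every hyperfinite set is internally in bijection with some $H$.

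(c). Some formula has arbitrarily large finite minimal inconsistent sets of instances. Given a nonstandard $H$, take in $W$ such a set of the largest possible size at most $H$. Its size is nonstandard, so externally it is finitely satisfiable, but it is not realized. Hence it has more than $\lambda$ members.

For (d) and (e), fix $\varphi$ and $(c_k)$ such that, for each $m$, some $b$ satisfies $\varphi(b,c_k)\Leftrightarrow k\le m$ for all $k$.

(d). We may assume the given set $Z$ is bounded. Let $b$ realize
$$\{\varphi(x,c_k):k<\omega\}\cup\{\neg\varphi(x,c_h):h\in Z\}.$$
The least $h$ with $\neg\varphi(b,c_h)$ is a nonstandard lower bound for $Z$. Wideness follows because there is no least nonstandard integer.

(e). Let $J\subseteq[0,H)$ and $K=2^H$. We go through $J$ in increasing order, shrinking an interval that starts as $[0,K^H]$.

At stage $i$, cut the current interval into $K$ equal parts. Colour each of the $K+1$ endpoints $k$ by the truth values of $\varphi(b,c_k)$, where $b$ ranges over the $|x|$-tuples from $M^W$ of the form $F(j)$, $j\le i$. There are at most $K$ colours, so two endpoints $u_i<v_i$ have the same colour. Take the least such pair, and continue with the part beginning at $u_i$. Up to any $i\in J$ this is an internal recursion of at most $H$ steps, and these recursions agree.

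The intervals $[u_i,v_i]$ are nested. So for any cofinal $J'\subseteq J$, the set
$$\{\varphi(x,c_{u_i})\wedge\neg\varphi(x,c_{v_i}):i\in J'\}$$
is finitely satisfiable, with parameters in a hyperfinite set. No $F(j)$ realizes it, so $|J'|>\lambda$. Thus if $|A|\le\lambda$, then $F^{-1}(A)$ is bounded in $J$, and $A$ is pseudofinite. ∎

We use the following textbook facts about stable theories [S1, Chapters II–III].

- Every type over $A$ has an extension to any model containing $A$ that does not fork over some countable $C\subseteq A$. In a superstable theory, $C$ can be taken finite.
- A type over a model is definable over any elementary submodel over which it does not fork. In an $\omega$-stable theory it is definable over a finite subset of the model.
- Suppose a type $p$ over a model is definable over $B$, and $a_i\models p{\restriction}(B\cup\{a_j:j<i\})$ is a sequence in that model. Then each formula of $p$ fails for only finitely many $i$.
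- Under nfcp, for each finite set of formulas there is $k$ such that every $k$-consistent set of their instances is consistent.

**Lemma 6.** *Let $T$ be stable, and suppose the implications (a)–(c) of Lemma 5 hold for $T$ and $W$. Then $W$ pseudosaturates $T$. If also $W$ is enumerated and $|W|>\lambda$, then $M^W$ is $\lambda^+$-saturated for every $M\models T$ in $V$.*

*Proof.* Let $q$ be a type over $A\subseteq M^W$ with $|A|\le\lambda$. Assume either that $A$ is pseudofinite, or that $W$ is enumerated and $|W|>\lambda$. Choose an extension $p\in S(M^W)$ and a set $C\subseteq A$ as in the first fact. Skolemize $M$ in $V$, so that $p$ is definable over the Skolem hull of $C$. Enumerate the formulas of $T$ in $V$ as $\varphi_n(x,y_n)$.

*Step 1: the $\varphi_n$-definitions $d_n$ of $p$ can be chosen to form a coded sequence.*

Suppose $T$ is not superstable, so $W$ is full. Then $C$ is pseudofinite. Otherwise $W$ is enumerated, and $F^{-1}(C)$ contains an increasing $\omega$-sequence cofinal in $J$. By fullness and overspill it extends to an increasing internal sequence. The even-indexed terms then form an internal set splitting every final segment of $J$, a contradiction. It follows that the standard formulas over the hull of $C$ form a pseudofinite set, so $(d_n)$ is coded.

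Suppose $T$ is superstable but not $\omega$-stable, so $W$ is rich. Now $C$ is a finite tuple $c$, and $d_n=\delta_n(y_n,t_n(c))$ for standard formulas $\delta_n$ and tuples of terms $t_n$. So $(d_n)$ is coded.

Suppose $T$ is $\omega$-stable. Write $d_n=\delta_n(y_n,c)$, with $c$ a finite tuple from $M^W$ and each $\delta_n$ least possible. It suffices to show that $(\delta_n)\in V$. By Cantor–Bendixson analysis, a countable closed subset of $2^\omega$ with a code in $V$ is contained in $V$. Hence $\mathrm{tp}(c)\in V$, and it is realized by some $c'$ in a model $M'$ countable in $V$. The formulas $\delta_n(y_n,c')$ define a type over $M'$, which lies in $V$ for the same reason. From this type $V$ computes $(\delta_n)$.

*Step 2: realizing $q$.*

Extend $(d_n)$ to an internal sequence of formulas with parameters. Let $B_m$ be the set of parameters of the $d_n$ with $n<m$, and put
$$P_m(X)=\{\varphi_n(x,b)\leftrightarrow d_n(b):n<m,\ b\text{ from }X\}.$$
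For standard $m$ these formulas belong to $p$. So for standard $m$:

- (i) there is an internal sequence $(a_i)_{i<m}$ with $a_i\models P_m(B_m\cup\{a_j:j<i\})$;
- (ii) if $T$ has nfcp, then $P_m(X)$ has a solution for every hyperfinite $X\subseteq M^W$.

By overspill, both hold for some nonstandard $m$.

If $T$ has nfcp and $A$ is pseudofinite, (ii) realizes $q$. If $T$ has nfcp and $A$ is not pseudofinite, internal recursion using (ii) gives a sequence as in (i) indexed by all of $\omega^W$, and $|\omega^W|=|W|>\lambda$. If $T$ has fcp, the sequence in (i) has more than $\lambda$ terms, since $W$ is wide.

In the last two cases, the third fact applies with $B=\bigcup_{n<\omega}B_n$. Each formula of $q$ excludes only finitely many terms, so some term realizes $q$. ∎

Lemma 5(e) for unstable $T$, and Lemmas 5 and 6 for stable $T$, give the following.

**Corollary 7.** *Let $W$ be enumerated and let $M\models T$ be in $V$. Then $M^W$ is $\lambda^+$-saturated if and only if $W$ pseudosaturates $T$ and $|W|>\lambda$.*

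## 5. Proofs of Theorems 3 and 4

The implication (D)⇒(B) is trivial, and (B)⇒(C) follows from Corollary 7. For (C)⇒(A), take $T_*$ to be the elementary diagram of $W_0$, interpreting each $T_i$ by a model in $V$.

Lemmas 5 and 6 give (E)⇒(D), since each of richness, fullness and wideness that $T_0$ requires is supplied by $T_1$ or by $\kappa$-saturation. They also give the last sentence of Theorem 4, since pseudosaturating an unstable theory makes $W$ rich and wide.

It remains to prove (A)⇒(D) for unstable $T_1$, and (A)⇒(E) for stable $T_1$. Assume (A). Given $\lambda$, choose $V$ containing witnesses $T_*,I_0,I_1$ and a model $M_*\models T_*$. If $W$ is $\kappa$-saturated, then so is $M_*^W$.

### Unstable $T_1$: (A) implies (D)

Suppose $W$ is $\kappa$-saturated and pseudosaturates $T_1$. Let $q$ be a type in $I_0(M_*^W)$ over at most $\lambda$ parameters, whose coordinates lie in a hyperfinite set $X_0\subseteq M_*^W$.

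Fix a nonstandard $H$ and a hyperfinite set $\Delta$ of formulas containing all standard $L_*$-formulas. Internally choose hyperfinite sets $X_0\subseteq X_1\subseteq\dots\subseteq X_H\subseteq M_*^W$ such that every tuple of length at most $H$ has the same $\Delta$-type over $X_k$ as some tuple from $X_{k+1}$. Put
$$N=\bigcup\{X_{H-h}:h\le H\text{ nonstandard}\}.$$
If $h$ is nonstandard, so is $h-1$. Hence every type over $X_{H-h}$ realized in $M_*^W$ is realized in $N$. In particular, $N\preceq M_*^W$.

Every subset of $N$ of size at most $\lambda$ lies in one such $X_{H-h}$, by Lemma 5(d). So does every subset of size less than $\kappa$, by $\kappa$-saturation of $W$. Therefore $N$ is $\kappa$-saturated and $I_1(N)$ is $\lambda^+$-saturated. By the choice of $T_*$, the model $I_0(N)$ is $\lambda^+$-saturated, so it realizes $q$.

### Stable $T_1$: (A) implies (E)

Put $\theta=\kappa+\aleph_0$ and take $\lambda=2^\theta$. By Corollary 7, any $\kappa$-saturated $W\succeq W_0$ of size greater than $\lambda$ that pseudosaturates $T_1$ also pseudosaturates $T_0$. We apply this to three constructions, using Lemma 6 for $T_1$ and Lemma 5 for $T_0$.

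*Stability and superstability.* For $\rho\in\{\aleph_0,\theta^+\}$, take an elementary chain of length $\rho$ of $\lambda^+$-saturated extensions of $W_0$. Arrange that model $\alpha+1$ contains a nonstandard integer $h_\alpha$ below all the nonstandard integers of model $\alpha$. The union $W$ is $\rho$-saturated and wide, and the $h_\alpha$ have no nonstandard lower bound.

For $\rho=\theta^+$, this $W$ pseudosaturates $T_1$. So $T_0$ is stable, by Lemma 5(d).

For $\rho=\aleph_0$, this $W$ is rich. It is not full: if $(h_n)$ were coded, overspill would give a nonstandard $m$ with $h_n>m$ for all $n<m$. So if $\kappa\le\aleph_0$ and $T_1$ is superstable, then $T_0$ is superstable, by Lemma 5(b).

*The finite cover property.* Start with an elementary extension of $W_0$ of size greater than $\lambda$. Iterate the ultrapower by a regular ultrafilter on $\theta$ for $\theta^+$ steps, taking unions at limits, as in [S1, VI.6]. Each step realizes all types over at most $\theta$ elements of the preceding model, so the result $W$ is $\theta^+$-saturated.

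The same iteration turns the initial segment $\omega$ into an initial segment of $\omega^W$ that contains nonstandard integers and has size at most $2^\theta$. Thus $W$ is not wide. So if $T_1$ has nfcp, then so does $T_0$, by Lemma 5(c).

*$\omega$-stability.* Fix a nonprincipal ultrafilter $U$ on $\omega$. For $\alpha<\lambda^+$, let $e_\alpha$ realize the $U$-average type of $0,1,2,\dots$ over the Skolem hull $W_\alpha$ of $W_0\cup\{e_\beta:\beta<\alpha\}$. Then $e_\alpha$ is nonstandard and lies below every nonstandard integer of $W_\alpha$. Hence $W=\bigcup_\alpha W_\alpha$ is wide.

As a coheir sequence, $(e_\alpha)$ is indiscernible over $W_0$. So $W$ realizes only countably many types over $\emptyset$, and is not rich. Thus if $\kappa=1$ and $T_1$ is $\omega$-stable, then so is $T_0$, by Lemma 5(a).

This proves (E), and completes the proofs of Theorems 3 and 4. ∎

## References

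[BGS] J. Baldwin, R. Grossberg and S. Shelah, Transfering saturation, the finite cover property, and stability, *J. Symbolic Logic* 64 (1999), 678–684.

[C] E. Casanovas, The number of types in simple theories, *Ann. Pure Appl. Logic* 98 (1999), 69–86.

[CR] A. Chernikov and N. Ramsey, On model-theoretic tree properties, *J. Math. Log.* 16 (2016); arXiv:1505.00454.

[KRS] I. Kaplan, N. Ramsey and S. Shelah, Exact saturation in pseudo-elementary classes for simple and stable theories, *J. Math. Log.* 23 (2023); arXiv:2009.08365.

[MS1] M. Malliaris and S. Shelah, Cofinality spectrum theorems in model theory, set theory, and general topology, *J. Amer. Math. Soc.* 29 (2016), 237–297.

[MS2] M. Malliaris and S. Shelah, A new look at interpretability and saturation, arXiv:1709.04899.

[S1] S. Shelah, *Classification Theory*, 2nd ed., North-Holland, 1990.

[S2] S. Shelah, Toward classifying unstable theories, *Ann. Pure Appl. Logic* 80 (1996), 229–255.

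[U] D. Ulrich, Pseudosaturation and the interpretability orders, arXiv:1811.05448.

[U2] D. Ulrich, Cardinal characteristics of models of set theory, arXiv:1811.05444.
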